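\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pq}{\mathbf{P}}
\newcommand{\Eq}{\mathbf{E}}
\newcommand{\Pan}{\mathbb{P}^{\mathrm{an}}}
\newcommand{\tm}{\tau_{\mathrm{meet}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\toP}{\overset{\P}{\longrightarrow}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A short proof of the geometric meeting law on random DFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

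\begin{abstract}
Quattropani and Sau proved that two independent random walks on a random
Deterministic Finite Automaton (DFA) with $n$ states meet at an asymptotically
geometric time of mean $(1+o(1))n$. The error in their tail estimate is
multiplicative and uniform in time. The upper bound holds for all starting points
at once, and the lower bound for any prescribed pair of distinct states. We give a
short, self-contained proof of both bounds. It uses no auxiliary chain, no First
Visit Time Lemma, no cutoff theorem and no information on the stationary
distribution. It also applies when multiple edges are allowed.
\end{abstract}

\maketitle

\section{Introduction}

On a large class of graphs, the time scale of coalescing random walks is set by the
\emph{meeting time} of two of them \cite{Oli}. The asymptotics of this time have to
be computed model by model. This was done by Cooper, Frieze and Radzik \cite{CFR}
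for random regular graphs, by Quattropani and Sau \cite{QS} for random DFA, and by
Avena, Capannoli, Hazra and Quattropani \cite{ACHQ} for the directed configuration
model.

These works share one scheme. The diagonal of the product chain is collapsed to a
single state, to which one applies the \emph{First Visit Time Lemma} of Cooper and
Frieze \cite{CF05,MQS}. The meeting rate is then the stationary mass of that state
divided by the expected number of visits to it in a short run started there. On a
directed graph the scheme is expensive, because the stationary distribution $\pi$
is not a local object. The proof in \cite{QS} builds an auxiliary chain out of
$\pi$, and imports a cutoff theorem \cite{BCS} and bounds on the extreme values of
$\pi$ \cite{ABP,CQ}. It then estimates $\sum_x\pi(x)^2$, the mixing time of the
auxiliary chain, and the number of returns of that chain to the diagonal.

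In this note we prove the theorems of \cite{QS} without any of these steps. We read
the rate off the probability that two walks, started at \emph{uniform} vertices,
meet by time $T\approx n^{3/10}$. Uniform starting points can be chosen before the
graph is sampled, and one exploration argument gives both moments of this
probability. Since only first meetings are counted, what happens on the diagonal
plays no role.

The passage from time $T$ to all times rests on one inequality for hitting times,
used with three different initial laws. It asks only for mixing in total variation
in a time much smaller than $T$. Such a crude bound follows from counting the edges
inside small sets. The only results we quote are three textbook facts: the
Perron--Frobenius theorem, Gelfand's formula, and the submultiplicativity of the
total-variation distance.

Section~\ref{sec:results} contains the model, the results and the credits for the
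ideas we use. Section~\ref{sec:tool} states the hitting-time lemma and the
estimates needed to apply it. These estimates are proved in
Section~\ref{sec:estimates}, and the theorems in Section~\ref{sec:proofs}. The
hitting-time lemma is proved in Appendix~\ref{app}.

\section{Model, main results, and related work}\label{sec:results}

Fix an integer $r\ge2$ and let $V=\{1,\dots,n\}$. A \emph{random DFA} $G$ is a
family $(f_v)_{v\in V}$ of independent, uniformly distributed one-to-one maps
$f_v:\{1,\dots,r\}\to V$. We view it as a directed graph with an edge of color $c$
from $v$ to $f_v(c)$. The random walk on $G$ has transition matrix
\[
P(v,w)=\tfrac1r\,\#\{c: f_v(c)=w\}.
\]
Given $G$, let $(X_t,Y_t)_{t\ge0}$ be the chain with transition matrix $P\otimes P$,
that is, two independent walks moving synchronously. We write $\Pq_{(x,y)}$ or
$\Pq_\mu$ for its law when it starts from $(x,y)$ or from a distribution $\mu$, and
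set
\[
\tm=\inf\{t\ge0: X_t=Y_t\}.
\]
The symbols $\P$ and $\E$ refer to the randomness of $G$. Times are integers, and
limits are taken as $n\to\infty$ with $r$ fixed. We write $\toP$ for convergence in
probability, and w.h.p.\ for ``with $\P$-probability tending to one''.

The following three statements are Theorems~2.1 and~2.2 and Corollary~2.3 of
\cite{QS}.

\begin{theorem}\label{th:1}
There are random variables $\Lambda=\Lambda^{(n)}\in(0,1)$, depending only on $G$,
such that $n\Lambda\toP1$ and, for every $\varepsilon>0$, w.h.p.,
\[
\sup_{t\ge0}\ \max_{x,y\in V}\ \frac{\Pq_{(x,y)}(\tm>t)}{(1-\Lambda)^t}<1+\varepsilon .
\]
\end{theorem}

\begin{theorem}\label{th:2}
With the same $\Lambda$, for every deterministic sequence
$(x,y)=(x^{(n)},y^{(n)})$ of pairs of distinct states,
\[
\sup_{t\ge0}\left|\frac{\Pq_{(x,y)}(\tm>t)}{(1-\Lambda)^t}-1\right|\toP0 .
\]
\end{theorem}

Summing over $t$ gives the mean.

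\begin{corollary}
For $(x,y)$ as in Theorem~\ref{th:2}, $\Eq_{(x,y)}[\tm]/n\toP1$.
\end{corollary}

\begin{remark}
The proofs use only three properties of $G$. The maps $f_v$ are independent. The law
of $G$ is invariant under relabeling the vertices. For $U\subset V$, any $j$
prescribed colored edges all end in $U$ with probability at most $(|U|/n)^j$; in
particular, each $f_v(c)$ is uniform on $V$. Hence the results also hold when the
$f_v$ are uniform among \emph{all} maps, an extension suggested in
\cite[Remark~2.8]{QS}.
\end{remark}

\subsection{Relation to earlier work}

\subsubsection{Hitting times}
The exponential approximation of hitting times of rapidly mixing chains goes back to
Aldous \cite{Ald}. The idea of recovering the rate from the probability of a hit in
a short window is implicit there and explicit in Oliveira \cite[Section~3]{Oli}.
Those estimates have an additive error or an error in the exponent, so they do not
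give the uniform ratio bounds above. Manzo, Quattropani and Scoppola \cite{MQS}
obtain ratio bounds from the quasi-stationary distribution, for a single target
state and under pointwise assumptions on the stationary distribution.
Lemma~\ref{lem:hit} is a variant of their result, and the induction in the first
step of its proof is the one in \cite[Lemma~3.6]{MQS}.

\subsubsection{Exploring the graph}
Computing moments by letting several walks generate the graph is the annealing
method of \cite{BCS}, also used in \cite{QS}. Cheng \cite[Appendix~A]{Che} recently
proved an exponential limit law for a different process, in which the two walks read
the \emph{same} word, thereby refuting a conjecture of Fish and Reyzin \cite{FR}.
The mechanism of Lemma~\ref{lem:window} appears in that work: one walk at an
unexplored vertex makes the meeting probability exactly $1/n$, and two returns to
explored vertices are negligible. There the pair must first be shown to escape from
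the explored region. Our uniform starting points make this unnecessary. Finally,
sparsity of small sets and breadth-first exploration are standard tools for random
digraphs; see, e.g., \cite{CF12}.

\section{A hitting-time lemma and the product chain}\label{sec:tool}

\subsection{The hitting-time lemma}
Let $(Z_t)_{t\ge0}$ be a Markov chain on a finite set $\cX$, with transition matrix
$K$ and laws $\Pq_z$, $\Pq_\mu$. No irreducibility is assumed. Fix
$\Delta\subsetneq\cX$ and let $\tau=\inf\{t\ge0:Z_t\in\Delta\}$. Let $Q$ be the
restriction of $K$ to $\cX\setminus\Delta$, and let $\theta\in[0,1]$ be the spectral
radius of $Q$. Set
\[
d_K(s)=\max_{z,w\in\cX}\|K^s(z,\cdot)-K^s(w,\cdot)\|_{\TV}.
\]

\begin{lemma}\label{lem:hit}
Let $u$ be any probability distribution on $\cX$, let $s\ge1$, and suppose that
\begin{equation}\label{eq:delta}
\delta\coloneqq d_K(s)+\Pq_u(\tau\le2s)\le\tfrac1{10}.
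\end{equation}
Then $\theta>0$ and, for all $t\ge0$ and $z\in\cX$,
\begin{gather}
1-4\delta-2\,\Pq_z(\tau\le s)\ \le\ \frac{\Pq_z(\tau>t)}{\theta^t}\ \le\ 1+10\delta,
\label{eq:tails}\\
\big|\,1-\theta^t-\Pq_u(\tau\le t)\,\big|\le3\delta .\label{eq:rate}
\end{gather}
\end{lemma}

Thus \eqref{eq:tails} gives the geometric tails, and \eqref{eq:rate} identifies
their rate from any one time $t$ at which $\delta\ll\Pq_u(\tau\le t)\ll1$.

\subsection{The estimates for two walks}
We will apply the lemma with $K=P\otimes P$, with $\Delta$ the diagonal of $V^2$,
and with $u$ the uniform distribution on $V^2$. Put
\[
p(t)=\Pq_u(\tm\le t),\qquad s=\lceil n^{2/7}\rceil,\qquad T=\lceil n^{3/10}\rceil .
\]
All that matters about these exponents is that $\frac14<\frac27<\frac3{10}<\frac13$.

\begin{proposition}\label{pr:est}
For a random DFA:
\begin{enumerate}
\item[(a)] $\E[p(2s)]=O(s/n)$ and $\frac nT\,p(T)\toP1$;
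\item[(b)] w.h.p., $d_P(s)\le1/n$.
\end{enumerate}
\end{proposition}

\section{Early meetings and mixing. Proof of Proposition~\ref{pr:est}}
\label{sec:estimates}

The two parts of the proposition are proved independently of each other. Both use
deferred decisions: if maps $f_v$ are revealed one after another, each chosen on the
basis of what has been seen so far, then the remaining maps are still independent
with their original law.

\subsection{Meeting in a short window}
The next lemma allows some maps to be known in advance, so that it yields the second
moment of $p(t)$ along with the first.

\begin{lemma}\label{lem:window}
Let $t\ge0$ and $\beta=4(t+1)^2/n$. For every $W\subset V$ with $|W|\le2t$,
\[
\left|\,\E\big[p(t)\,\big|\,(f_v)_{v\in W}\big]-\frac{t+1}{n}\,\right|\le\beta^2 .
\]
\end{lemma}

\begin{proof}
Fix $(f_v)_{v\in W}$ and generate the list $X_0,Y_0,X_1,Y_1,\dots,X_t,Y_t$ in this
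order. The first two terms are independent and uniform. To take a step from $v$,
sample $f_v$ unless it is already known, and follow a uniformly chosen color. If
$\Pan$ is the law of this construction, the conditional expectation in the statement
equals $\Pan(\tm\le t)$.

Call a term of the list \emph{fresh} if it lies outside $W$ and differs from all
earlier terms. When a walk leaves a fresh term, the map of that vertex has not yet
been sampled, so the next position is uniform on $V$ given the past. Let $\sigma_X$
be the first index $i\le t$ for which $X_i$ is not fresh, with $\sigma_X=\infty$ if
there is none. Define $\sigma_Y$ likewise.

The event $\{\sigma_X=i\}$ requires a uniform vertex to fall in a set of at most
$|W|+2t+1\le4(t+1)$ vertices determined by the past. Given the terms preceding $X_i$,
it therefore has probability at most $4(t+1)/n$. The same holds for $\{\sigma_Y=j\}$
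given the terms preceding $Y_j$. These two events are decided at different places in
the list, so the bounds multiply. Summing over $0\le i,j\le t$,
\begin{equation}\label{eq:stale}
\Pan(\sigma_Y\le t)\le\beta,\qquad \Pan(\sigma_X\le t,\ \sigma_Y\le t)\le\beta^2 .
\end{equation}

Let $\sigma=\max(\sigma_X,\sigma_Y)$ and $\cH_i=\{\tm\ge i,\ \sigma\ge i\}$ for
$0\le i\le t$. For $i\ge1$ this event is determined by the positions up to time
$i-1$. When it occurs, $X_{i-1}\ne Y_{i-1}$ and at least one of the two is fresh.
The map of that vertex is still unknown, and the other walk does not use it in its
next step. So one of $X_i,Y_i$ is uniform and independent of the other, and
\[
\Pan(\cH_i\cap\{\tm=i\})=\tfrac1n\,\Pan(\cH_i).
\]
This identity also holds for $i=0$. Summing over $i$,
\[
\Pan(\tm\le t)=\frac1n\sum_{i=0}^t\Pan(\cH_i)+\Pan(\sigma<\tm\le t).
\]
By \eqref{eq:stale}, the last term lies in $[0,\beta^2]$. If $X_i=Y_i$, then $Y_i$ is
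not fresh. Hence $\cH_i\supset\{\sigma_Y>t\}$, and $1-\beta\le\Pan(\cH_i)\le1$. Since
$(t+1)\beta/n\le\beta^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:est}(a)]
For $t\in\{2s,T\}$ we have $t^3=o(n)$, so $\beta^2=o(t/n)$. Lemma~\ref{lem:window}
with $W=\varnothing$ then gives $\E[p(t)]=(1+o(1))\,t/n$.

Next, $\E[p(T)^2]$ is the probability that two pairs of walks, started from $u$ and
independent given $G$, both meet by time $T$. Running the first pair reveals at most
$2T$ maps. Conditionally on this run, Lemma~\ref{lem:window} applies to the second
pair, with $W$ the set of vertices whose maps were revealed. Thus
\[
\E[p(T)^2]\le\Big(\frac{T+1}n+\beta^2\Big)^2=(1+o(1))\,\frac{T^2}{n^2},
\]
and Chebyshev's inequality gives $\frac nT\,p(T)\toP1$.
\end{proof}

\subsection{A crude mixing bound}
The cutoff theorem of \cite{BCS}, quoted in \cite{QS}, shows that
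$d_P(\lceil2\log_rn\rceil)\toP0$, which is much more than part~(b) requires. The
direct argument below makes the proof independent of that theorem.

For $U\subset V$, let $B_j(U)$ be the set of vertices reachable from $U$ in at most
$j$ steps, and let $L_j(U)=B_j(U)\setminus B_{j-1}(U)$. Let $S_j(x)$ be the set of
vertices reachable from $x$ in exactly $j$ steps. Put $\kappa=r^{1/10}$, and fix
$\eta\in(0,1)$ with $e\,2^r\eta^{\kappa-1}\le\frac12$. Let $\ell$ be the largest
integer with $4r^\ell\le\eta n$, and set
\[
m=\lceil n^{8/9}\rceil,\qquad q=\lceil n^{3/4}\rceil .
\]

\begin{lemma}[Growth]\label{lem:growth}
The following event $\cE$ occurs w.h.p.: $|L_j(U)|\ge(r+1)m$ for both
$j\in\{\ell-1,\ell\}$ and for every set $U$ of one or two vertices.
\end{lemma}

\begin{proof}
A set of $k$ vertices emits $rk$ colored edges, and any $i$ of them all end in the set
with probability at most $(k/n)^i$. So the probability that some set of size
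$k\le\eta n$ contains more than $\kappa k$ edges is at most
\[
\sum_{1\le k\le\eta n}\binom nk2^{rk}\Big(\frac kn\Big)^{\kappa k}
\le\sum_{1\le k\le\eta n}\Big(e\,2^r\Big(\frac kn\Big)^{\kappa-1}\Big)^k .
\]
The $k$-th term on the right is at most $2^{-k}$ and tends to zero for fixed $k$.
Hence the sum tends to zero.

Suppose that there is no such set, and let $1\le j\le\ell$. The ball $B_j=B_j(U)$ has
at most $4r^j\le\eta n$ vertices, and it contains all $r|B_{j-1}|$ edges emitted by
$B_{j-1}$. Therefore $r|B_{j-1}|\le\kappa|B_j|$, that is, $|B_j|\ge\rho|B_{j-1}|$
with $\rho=r^{9/10}$. It follows that $|L_j(U)|\ge(\rho-1)\rho^{j-1}$. Since
$r^\ell>\eta n/(4r)$, for $j\in\{\ell-1,\ell\}$ this is at least a constant times
$n^{9/10}$, which exceeds $(r+1)m$ for large $n$.
\end{proof}

\begin{lemma}[Overlap]\label{lem:overlap}
W.h.p., $|S_\ell(x)\cap S_\ell(y)|>q$ for all distinct $x,y\in V$.
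\end{lemma}

\begin{proof}
Fix $x\ne y$. We reveal $G$ in two stages, keeping $m$ maps hidden.

First reveal, breadth first, the maps of the vertices in $B_{\ell-2}(\{x,y\})$. This
determines $S_{\ell-1}(x)$, $S_{\ell-1}(y)$ and the layer
\[
L=L_{\ell-1}(\{x,y\})\subset S_{\ell-1}(x)\cup S_{\ell-1}(y),
\]
and no map of a vertex in $L$ has been revealed. Stop if $|L|<2m$. Otherwise, after
exchanging $x$ and $y$ if necessary, choose by a fixed rule a set
$A\subset L\cap S_{\ell-1}(x)$ with $|A|=m$.

Now reveal all the maps of vertices outside $A$. This determines the set $D$ of
out-neighbors of $S_{\ell-1}(y)\setminus A$, which satisfies
\[
D\subset S_\ell(y),\qquad |D|\ge|S_\ell(y)|-rm\ge|L_\ell(\{y\})|-rm .
\]
Stop if $|D|<m$. On the event $\cE$, we stop at neither stage.

Condition on what has been revealed, and suppose that we have not stopped. The $m$
points $f_v(1)$, $v\in A$, are independent and uniform on $V$, and they belong to
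$S_\ell(x)$. If $|S_\ell(x)\cap S_\ell(y)|\le q$, there is a set $D'\subset D$ of size
$q$ such that all these points avoid $D\setminus D'$. By a union bound over $D'$, this
has probability at most
\[
n^q\Big(1-\frac{m-q}n\Big)^m\le\exp\Big(q\log n-\frac{m(m-q)}n\Big)
=\exp\big(-(1+o(1))\,n^{7/9}\big).
\]
Thus $\P(\cE\cap\{|S_\ell(x)\cap S_\ell(y)|\le q\})=o(n^{-2})$, uniformly in $x\neq y$.
Sum over the pairs and use Lemma~\ref{lem:growth}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:est}(b)]
If $z\in S_\ell(x)$, then $P^\ell(x,z)\ge r^{-\ell}\ge1/n$. By
Lemma~\ref{lem:overlap}, w.h.p., for all $x\ne y$,
\[
1-\|P^\ell(x,\cdot)-P^\ell(y,\cdot)\|_{\TV}
=\sum_z\min\{P^\ell(x,z),P^\ell(y,z)\}\ge\frac qn\ge n^{-1/4}.
\]
For every stochastic matrix, $d_P(i+j)\le d_P(i)\,d_P(j)$; see
\cite[Section~4.4]{LP}. Since $\ell=O(\log n)$ and $s\ge n^{2/7}$, we conclude that,
w.h.p.,
\[
d_P(s)\le\exp\big(-n^{-1/4}\lfloor s/\ell\rfloor\big)\le1/n .\qedhere
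\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Take $K=P\otimes P$, and $\Delta$, $u$, $s$, $T$ as in Section~\ref{sec:tool}, so
that $\tau=\tm$. Set $\Lambda=1-\theta$ if $\theta\in(0,1)$, and $\Lambda=\frac12$
otherwise.

\subsection{Proof of Theorem~\ref{th:1}}
Coupling the two coordinates separately gives $d_K(s)\le2d_P(s)$. Since $s=o(T)$,
Proposition~\ref{pr:est} and Markov's inequality show that the quantity $\delta$ in
\eqref{eq:delta} satisfies $\frac nT\,\delta\toP0$. In particular $\delta\toP0$, and
Lemma~\ref{lem:hit} applies w.h.p. By \eqref{eq:rate} with $t=T$ and
Proposition~\ref{pr:est}(a),
\[
\frac nT\,(1-\theta^T)\toP1 .
\]
As $T/n\to0$, it follows that $\theta\in(0,1)$ w.h.p.\ and that $-n\log\theta\toP1$.
Hence $n\Lambda\toP1$. The tail estimate is the upper bound in \eqref{eq:tails}.\qed

\subsection{Proof of Theorem~\ref{th:2}}
By \eqref{eq:tails}, it suffices to show that $\Pq_{(x,y)}(\tm\le s)\toP0$. By
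invariance under relabeling, the expectation of this probability is the same for all
$n(n-1)$ pairs of distinct states. Therefore
\[
\E\big[\Pq_{(x,y)}(\tm\le s)\big]\le\frac n{n-1}\,\E[p(2s)]\longrightarrow0,
\]
and Markov's inequality concludes the proof.\qed

\begin{remark}
The law from stationarity, \cite[Proposition~3.3]{QS}, follows as well. If
$\pi P=\pi$, then $\Pq_{\pi\otimes\pi}(\tm\le s)$ equals the
$\Pq_{\pi\otimes\pi}$-probability of visiting $\Delta$ during $[s,2s]$. This is at
most $d_K(s)+p(2s)=\delta$. Now average \eqref{eq:tails} over $z\sim\pi\otimes\pi$.
\end{remark}

\appendix
\section{Proof of the hitting-time lemma}\label{app}

Write $d=d_K(s)$ and $a(t)=\max_z\Pq_z(\tau>t)$. Since $a(t)$ is the largest row sum
of $Q^t$, Gelfand's formula \cite[Corollary~5.6.14]{HJ} gives $a(t)^{1/t}\to\theta$.
By the Perron--Frobenius theorem for arbitrary nonnegative matrices
\cite[Theorem~8.3.1]{HJ}, there is a probability distribution $\nu$ on
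$\cX\setminus\Delta$ with $\nu Q=\theta\nu$. Hence
\begin{equation}\label{eq:qsd}
\Pq_\nu(\tau>t)=\theta^t\le a(t),\qquad t\ge0 .
\end{equation}
By convexity, $\|\mu K^s-\mu'K^s\|_{\TV}\le d$ for any two distributions $\mu,\mu'$.

We claim that, for every distribution $\mu$, every $k\ge s$ and every $t\ge0$,
\begin{equation}\label{eq:key}
a(t+s)\le\Pq_\mu(\tau>t+k)+\big(d+\Pq_\mu(\tau\le k)\big)\,a(t).
\end{equation}
Indeed, the function $g(w)=\Pq_w(\tau>t)$ takes values in $[0,a(t)]$. The laws
$K^s(z,\cdot)$ and $(\mu K^{k-s})K^s$ are within distance $d$ of each other, so for
every $z$,
\[
\Pq_z(\tau>t+s)\le\Eq_z[g(Z_s)]\le\Eq_\mu[g(Z_k)]+d\,a(t).
\]
Split the last expectation according to whether $\tau>k$ or $\tau\le k$. The first
part equals $\Pq_\mu(\tau>t+k)$, and the second is at most
$\Pq_\mu(\tau\le k)\,a(t)$. This proves \eqref{eq:key}.

\smallskip\noindent\emph{Step 1: an a priori bound.}
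Taking $\mu=u$ and $k=2s$ in \eqref{eq:key} gives
\[
a(t+2s)\ge a(t+s)-\delta\,a(t).
\]
If $a(t+s)\ge(1-2\delta)\,a(t)$, then $a(t)\le2a(t+s)$, and so
$a(t+2s)\ge(1-2\delta)\,a(t+s)$. Since $a(0)=1$ and
$a(s)\ge\Pq_u(\tau>s)\ge1-\delta$, induction yields $a(js)\ge(1-2\delta)^j$ for all
$j$. Taking $j$-th roots and letting $j\to\infty$,
\begin{equation}\label{eq:apriori}
\theta^s\ge1-2\delta\ge\tfrac45 .
\end{equation}

\smallskip\noindent\emph{Step 2: the upper bound in \eqref{eq:tails}.}
Take $\mu=\nu$ and $k=s$. By \eqref{eq:qsd} and \eqref{eq:apriori}, we have
$\Pq_\nu(\tau\le s)\le2\delta$, so $a(t+s)\le\theta^{t+s}+3\delta\,a(t)$. The ratio
$b(t)=a(t)/\theta^t$ therefore satisfies
\[
b(t+s)\le1+4\delta\,b(t).
\]
For $t\le s$ we have $b(t)\le(1-2\delta)^{-1}\le1+10\delta$. If
$b(t)\le1+10\delta\le2$, then $b(t+s)\le1+8\delta$. By induction,
$b(t)\le1+10\delta$ for all $t$.

\smallskip\noindent\emph{Step 3: the lower bound in \eqref{eq:tails}.}
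Take for $\mu$ the point mass at $z$, and $k=s$. We know that
$a(t+s)\ge\theta^{t+s}\ge(1-2\delta)\theta^t$ and $a(t)\le2\theta^t$. Hence
\[
\Pq_z(\tau>t)\ge\Pq_z(\tau>t+s)
\ge(1-2\delta)\,\theta^t-2\big(\delta+\Pq_z(\tau\le s)\big)\,\theta^t .
\]

\smallskip\noindent\emph{Step 4: proof of \eqref{eq:rate}.}
Let $H$ be the event that $Z_i\in\Delta$ for some $i$ with $s\le i\le t$. For both
$\mu=u$ and $\mu=\nu$,
\[
0\le\Pq_\mu(\tau\le t)-\Pq_\mu(H)\le\Pq_\mu(\tau\le s)\le2\delta .
\]
Since $H$ depends only on the path from time $s$ on,
$|\Pq_u(H)-\Pq_\nu(H)|\le d\le\delta$. Thus $\Pq_u(\tau\le t)$ differs from
$\Pq_\nu(\tau\le t)=1-\theta^t$ by at most $3\delta$.\qed

\end{document}
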